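\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ofr}{\Omega^{\mathrm{fr}}}
\DeclareMathOperator*{\hocolim}{hocolim}
\begin{document}

\title{\textbf{A universal base for flat bundles and characteristic numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\geq2$ we construct one closed $k$-manifold over which all the
spherical homology classes of degree $k$ of all perfect displaceable groups are
realized by flat bundles. These groups include the identity component of the
group of compactly supported diffeomorphisms of $\R^{n}$ and the stable mapping
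class group. The classes are realized exactly, without passing to multiples or
to coverings of the base. We also construct universal null-bordisms for flat
bundles over homology spheres, which extends uniform perfectness to higher
degrees, and we determine which families of non-spherical classes can be carried
by a single base. As an application, there is a closed $k$-manifold over which
every possible collection of Miller-Morita-Mumford numbers is attained by a
surface bundle.
\end{abstract}

\bigskip

\noindent\emph{Mathematics Subject Classification 2020:\/} Primary 57R20;
Secondary 20J05, 57R32, 57R50, 55R40.

\section{Introduction}

This paper is concerned with how complicated the base of a flat bundle has to be
in order to carry prescribed characteristic numbers. Two classical examples show
opposite behaviours (the notation is fixed in Section \ref{notation}).

The first one is the inequality of Milnor and Wood \cite{Milnor,Wood}. The Euler
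number of a flat circle bundle over a closed surface is bounded in terms of the
genus, so that large Euler numbers require complicated bases.

The second one is the signature of surface bundles over surfaces, which are flat
bundles for the mapping class group. Mess asked for the least genus of a base
over which a given signature occurs \cite[Problem 2.18]{Kirby}. If the genus of
the fibre is allowed to grow there is no inequality of Milnor-Wood type: Bryan
and Donagi \cite{BD} obtain arbitrarily large signatures over the surface of
genus two.

We consider the question of whether the second behaviour persists in every
dimension, and in its strongest form: can a single closed manifold carry all the
values that occur over arbitrary bases? We do not know of a printed statement of
this question beyond dimension two. We study it for the following class of
groups, taken from \cite{BIP}. A group $G$ is \emph{displaceable} if for every
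finitely generated subgroup $K$ and every $m\geq1$ there is $t\in G$ such that
the subgroups
\[
K,\ tKt^{-1},\ \ldots,\ t^{m}Kt^{-m}
\]
commute with each other. Examples of perfect displaceable groups are the
identity component $\mathrm{Diff}_{c}(\R^{n})_{0}$ of the group of compactly
supported smooth diffeomorphisms, the stable mapping class group
$\Gamma_{\infty}$, and the group $E(R)$ of elementary matrices over a ring. All
groups are regarded as discrete. For a perfect group $G$ we denote by
$h\colon\pi_{k}(BG^{+})\rightarrow\Ofr_{k}(BG)$ the Hurewicz map to framed
bordism. We prove the following

\begin{theorem}
\label{main}For every $k\geq2$ there is a closed connected stably framed
$k$-manifold $M_{k}$ with the following property. For every perfect displaceable
group $G$ and every $x\in\pi_{k}(BG^{+})$ there is a homomorphism
$\rho\colon\pi_{1}(M_{k})\rightarrow G$ with $[M_{k},\rho]=h(x)$ in
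$\Ofr_{k}(BG)$. In particular $\rho_{\ast}[M_{k}]\in H_{k}(G;\Z)$ is the
Hurewicz image of $x$.
\end{theorem}

The manifold $M_{k}$ depends neither on $x$ nor on $G$. Hence every spherical
class of degree $k$ is represented by an integral cycle whose number of
simplices is bounded in terms of $k$ alone. There is a corresponding statement
for null-bordisms. If $\Sigma$ is an oriented integral homology sphere of
dimension $d\geq2$, then $\Sigma^{+}\simeq S^{d}$, and a homomorphism
$\rho\colon\pi_{1}(\Sigma)\rightarrow G$ determines a class
$[\rho]\in\pi_{d}(BG^{+})$.

\begin{theorem}
\label{filling}For every smooth oriented integral homology sphere $\Sigma$ of
dimension at least two there is a compact connected oriented manifold $W$ with
$\partial W=\Sigma$ and the following property. If $G$ is perfect and
displaceable, every homomorphism $\rho\colon\pi_{1}(\Sigma)\rightarrow G$ with
$[\rho]=0$ extends to $\pi_{1}(W)$.
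\end{theorem}

The same assertion for the circle says that $G$ is uniformly perfect.

The restriction to spherical classes in Theorem \ref{main} cannot simply be
dropped. In the three examples above the homology has a Pontryagin product (see
Section \ref{products} for the precise condition), and then we can say exactly
what happens. The \emph{rank} of $z\in H_{k}(G;\Q)$ is the dimension of the
smallest subcoalgebra of $H_{\ast}(G;\Q)$ that contains $z$.

\begin{theorem}
\label{nonspherical}Let $G$ be a perfect displaceable group with a product, and
let $k\geq2$.

a) If $H_{k}(G;\Z)$ is finitely generated, there is a closed connected oriented
$k$-manifold that carries every class in $H_{k}(G;\Z)$ that is carried by some
closed oriented $k$-manifold.

b) Let $\mathcal{S}\subset H_{k}(G;\Q)$. There is a closed oriented $k$-manifold
that carries a positive multiple of each element of $\mathcal{S}$ if and only if
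the elements of $\mathcal{S}$ have bounded rank.
\end{theorem}

For surface bundles this answers the question in every dimension.

\begin{theorem}
\label{surface}For every even $k\geq2$ there is a closed connected oriented
$k$-manifold $N_{k}$ such that, for every bundle of closed oriented surfaces
over any closed oriented $k$-manifold, there is a bundle of closed connected
oriented surfaces over $N_{k}$ with the same numbers
$\kappa_{i_{1}}\cdots\kappa_{i_{r}}$, $i_{j}\geq1$.
\end{theorem}

In Section \ref{foliations} we give the consequences for the secondary
characteristic classes of foliations.

The closest earlier results are the following. Burago, Ivanov and Polterovich
\cite{BIP} use displacement to bound commutator lengths, and Kotschick
\cite{Kotschick} uses a related condition to prove that the stable commutator
length vanishes. In higher degrees Monod \cite{Monod}, and Campagnolo,
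Fournier-Facio, Lodha and Moraschini \cite{CFLM}, deduce from displacement
conditions that the bounded cohomology vanishes. This implies that large
multiples $Nz$ of a class $z$ can be represented with $o(N)$ simplices, but it
gives no bound for $z$ itself. Gaifullin \cite{Gaifullin} constructs manifolds
whose finite coverings carry a multiple of any homology class of any space; the
covering and the multiple depend on the class. For the groups $E(R)$, Theorem
\ref{main} can also be deduced from Carlsson's theorem that algebraic $K$-theory
commutes with infinite products \cite{Carlsson} (see also \cite{KW}), and we do
not claim that case as new. Our argument uses no additive or monoidal structure,
and it applies to torsion-free groups such as $\mathrm{Diff}_{c}(\R)$, in which
disjoint copies of a subgroup cannot be permuted.

We now describe the proof of Theorem \ref{main}. Every element of $G$ is a
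product of two commutators. From this we deduce that, in any given range of
dimensions, $BG^{+}$ is dominated by a complex built from finitely many local
models that do not depend on $G$. We represent $x$ by a compactly supported map
$f\colon\R^{k}\rightarrow BG^{+}$, and we dilate $f$ until it comes from a
simplicial map on a fixed periodic triangulation. Then $f$ has a large support,
but only finitely many local patterns. We superpose all the integer translates
of $f$, placing them in different commuting copies of $G$. The result is
periodic, so it is defined over the torus, and it factors through a space that
depends only on the list of all possible patterns. The manifold $M_{k}$ is a
cycle in that space. Recording local patterns in a fixed complex is an idea
familiar from the theory of tilings \cite{AP}. The proof gives no explicit
description of $M_{k}$.

\section{Notations and conventions\label{notation}}

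Spaces are compactly generated, and $BH$ is the realization of the nerve of the
group $H$. A \emph{homology equivalence} is a map that induces an isomorphism on
integral homology. Such a map also induces isomorphisms on framed bordism
$\Ofr_{\ast}$ and on oriented bordism. A closed oriented $k$-manifold $M$
\emph{carries} a class $z\in H_{k}(H)$ if $z$ is the image of $[M]$ under some
map $M\rightarrow BH$. The sphere $S^{k}$ and the torus $T^{k}=\R^{k}/\Z^{k}$
are given stable framings that bound.

We need a model of the plus construction that is strictly functorial. We denote
by $PH$ the realization of the Bousfield-Kan $\Z$-completion of the nerve of
$H$. There is a natural map $BH\rightarrow PH$, and $P$ takes the trivial group
to a point. If $H$ is perfect, then $PH$ is simply connected and
$BH\rightarrow PH$ is a homology equivalence \cite[VII.3]{BK}. We then identify
$BH^{+}$ with $PH$, and $h(x)$ is the class of $x\colon S^{k}\rightarrow PH$ in
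$\Ofr_{k}(PH)\simeq\Ofr_{k}(BH)$. For a connected complex $Y$ with perfect
fundamental group we also use the universal property of $Y^{+}$: a map from $Y$
to a simply connected space extends to $Y^{+}$, uniquely up to homotopy.

We denote by $H^{(\Z^{k})}$ the group of finitely supported functions
$\Z^{k}\rightarrow H$. The group $\Z^{k}$ acts on it by $(w\cdot u)(v)=u(v+w)$,
and $H\wr\Z^{k}$ is the semidirect product. The inclusion of the factor $v=0$ is
denoted by $j$. A map from $\R^{k}$ to a pointed space has \emph{compact
support} if it is equal to the base point outside a compact set.

\section{Displaceable groups}

\subsection{Commutators}

The next lemma is due to Burago, Ivanov and Polterovich \cite{BIP}. We include
its short proof.

\begin{lemma}
\label{width}In a perfect displaceable group every element is a product of two
commutators.
\end{lemma}

\begin{proof}
Let $g=c_{1}\cdots c_{m}$ with $c_{i}=[a_{i},b_{i}]$. Choose $t$ for $m$ and the
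subgroup generated by the $a_{i}$ and $b_{i}$, and write
$y^{(i)}=t^{i}yt^{-i}$. If $u=\prod_{i=0}^{m-1}(c_{i+1}\cdots c_{m})^{(i)}$ we
have $utu^{-1}t^{-1}=g\prod_{i=1}^{m}(c_{i}^{-1})^{(i)}$. Hence
$g=[u,t]\cdot[\prod_{i}a_{i}^{(i)},\prod_{i}b_{i}^{(i)}]$.
\end{proof}

We define a \emph{c-group} to be a group $H$ together with four maps
$u_{1},\ldots,u_{4}\colon H\rightarrow H$ such that $u_{i}(1)=1$ and
\[
g=[u_{1}(g),u_{2}(g)]\cdot[u_{3}(g),u_{4}(g)]\qquad\text{for all }g\in H.
\]
A morphism of c-groups is a homomorphism that commutes with the $u_{i}$, and the
set of morphisms is denoted by $\mathrm{Hom}_{c}$. Every c-group is perfect, and
by Lemma \ref{width} every perfect displaceable group can be made into a
c-group.

As c-groups are defined by operations and identities, free objects exist. We
denote by $F_{p}$ the free c-group on $x_{1},\ldots,x_{p}$, so that
$\mathrm{Hom}_{c}(F_{p},H)=H^{p}$. The group $F_{0}$ is trivial. In the same
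way, for every group $\pi$ there is a c-group $\Lambda$ and a homomorphism
$\pi\rightarrow\Lambda$ that induces a bijection
$\mathrm{Hom}_{c}(\Lambda,H)\simeq\mathrm{Hom}(\pi,H)$ for every c-group $H$.

\subsection{Approximation of wreath products}

For a finitely generated subgroup $K\subset G$ and an integer $R\geq1$ we set
\[
Q(K,R)=(K\ast\Z^{k})/\langle\!\langle\,[K,vKv^{-1}]:0<\Vert v\Vert_{\infty}\leq
R\,\rangle\!\rangle .
\]
The group $G\wr\Z^{k}$ is the directed colimit of the groups $Q(K,R)$.

\begin{lemma}
\label{local}If $G$ is displaceable, there is a homomorphism
$\psi\colon Q(K,R)\rightarrow G$ that is the inclusion on $K$ and maps $\Z^{k}$
into a cyclic subgroup.
\end{lemma}

\begin{proof}
The homomorphism $\varphi(v)=\sum_{i}(2R+1)^{i-1}v_{i}$ from $\Z^{k}$ to $\Z$
does not vanish at any $v$ with $0<\Vert v\Vert_{\infty}\leq R$. Let $m$ be the
maximum of $|\varphi|$ on these vectors and choose $t$ for $K$ and $m$. Then $K$
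commutes with $t^{i}Kt^{-i}$ for $0<|i|\leq m$, and we can set
$\psi(v)=t^{\varphi(v)}$.
\end{proof}

\section{Finite local models for the plus construction\label{models}}

In this section and the next one $k\geq2$ is fixed. Let $H$ be a c-group. We
denote by $Y(H)$ the $\Delta$-complex whose set of $p$-simplices is $H^{p}$ for
$0\leq p\leq k+1$, with the face maps of the bar construction. Thus $Y(H)$ is
the $(k+1)$-skeleton of the fat realization of the nerve of $H$. We obtain a
larger $\Delta$-complex $U(H)$ by adding, for each $g\in H$, a triangle
$\delta_{g}$ with faces
\[
d_{0}\delta_{g}=d_{2}\delta_{g}=(1),\qquad d_{1}\delta_{g}=(g).
\]
We have $\pi_{1}Y(H)=H$, and $U(H)$ is simply connected.

The complex $U(1)$ is finite. It has one simplex in each dimension $p\leq k+1$,
and one additional triangle $\delta$. For a simplex $a$ of $U(1)$ we set
$\Gamma(a)=F_{p}$ in the first case and $\Gamma(\delta)=F_{1}$. Then the
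simplices of $U(H)$ over $a$ are the elements of
$\mathrm{Hom}_{c}(\Gamma(a),H)$. The face maps are natural in $H$. Hence, by the
Yoneda lemma, they are induced by morphisms
$\Gamma(d_{i}a)\rightarrow\Gamma(a)$, and these satisfy the cosimplicial
identities.

We define maps $\lambda_{a}\colon\Delta^{\dim a}\rightarrow P\Gamma(a)$ such
that the restriction of $\lambda_{a}$ to the $i$-th face is $\lambda_{d_{i}a}$
followed by $P\Gamma(d_{i}a)\rightarrow P\Gamma(a)$. For $a\neq\delta$ we take
the simplex $(x_{1},\ldots,x_{p})$ of $BF_{p}$ followed by
$BF_{p}\rightarrow PF_{p}$. For $a=\delta$ the condition prescribes
$\lambda_{\delta}$ on the boundary. As $PF_{1}$ is simply connected it extends
to the triangle, and we fix one extension. The maps $P\sigma\circ\lambda_{a}$,
for $\sigma\in\mathrm{Hom}_{c}(\Gamma(a),H)$, fit together into a map
\[
\lambda_{H}\colon U(H)\rightarrow PH,
\]
which is natural for morphisms of c-groups.

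\begin{lemma}
\label{dominate}a) The map $\lambda_{H}$ is surjective on $\pi_{k}$.

b) Let $\Sigma$ be an integral homology sphere of dimension $k-1\geq2$, and let
$g\colon\Sigma^{+}\rightarrow U(H)$ extend a map $\Sigma\rightarrow Y(H)$. If
$\lambda_{H}\circ g$ is null-homotopic, then so is $g$.
\end{lemma}

\begin{proof}
The inclusion of $Y(H)$ extends to $\iota\colon Y(H)^{+}\rightarrow U(H)$. On
$Y(H)$ the map $\lambda_{H}$ is the natural map
$Y(H)\rightarrow BH\rightarrow PH$. It is bijective on $H_{i}$ for $i\leq k$ and
surjective on $H_{k+1}$. By Whitehead's theorem $\lambda_{H}\circ\iota$ is
bijective on $\pi_{i}$ for $i\leq k$, and this proves a). In b), the uniqueness
of extensions to $\Sigma^{+}$ shows that $g$ is homotopic to $\iota\circ
g^{\prime}$ for a map $g^{\prime}\colon\Sigma^{+}\rightarrow Y(H)^{+}$. As
$\Sigma^{+}\simeq S^{k-1}$ and $\lambda_{H}\circ\iota$ is injective on
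$\pi_{k-1}$, the map $g^{\prime}$ is null-homotopic.
\end{proof}

In order to use simplicial approximation we pass to second barycentric
subdivisions, which are simplicial complexes. We denote them by $C(H)$ and
$C=C(1)$, and by $\pi\colon C(H)\rightarrow C$ the projection. The interior of a
simplex $c$ of $C$ lies in the interior of a unique simplex $a$ of $U(1)$, and
$c$ has a unique lift to $\Delta^{\dim a}$. We set $\Gamma(c)=\Gamma(a)$, and we
denote by $\lambda_{c}\colon|c|\rightarrow P\Gamma(c)$ the restriction of
$\lambda_{a}$ to this lift. A face $c^{\prime}\subset c$ determines the smallest
face of $\Delta^{\dim a}$ that contains its lift, and hence a morphism
$\gamma_{c^{\prime}c}\colon\Gamma(c^{\prime})\rightarrow\Gamma(c)$. These data
have the following properties.

\medskip

(i) $C$ is a finite simplicial complex, and $c\mapsto\Gamma(c)$ is a functor
from its poset of simplices to c-groups. At the base vertex $\Gamma$ is trivial.

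(ii) For $c^{\prime}\subset c$ we have
$\lambda_{c}|_{c^{\prime}}=P\gamma_{c^{\prime}c}\circ\lambda_{c^{\prime}}$.

(iii) The simplices of $C(H)$ are the pairs $(c,\sigma)$ with
$\sigma\in\mathrm{Hom}_{c}(\Gamma(c),H)$. The faces of $(c,\sigma)$ are the
pairs $(c^{\prime},\sigma\circ\gamma_{c^{\prime}c})$, and on $(c,\sigma)$ we
have $\lambda_{H}=P\sigma\circ\lambda_{c}\circ\pi$.

\medskip

The data in (i) and (ii) depend only on $k$.

\section{The universal base}

We first construct $M_{k}$ and show that it is universal for wreath products.
The case of a displaceable group is then deduced from Lemma \ref{local}.

\subsection{The space of patterns\label{patterns}}

Let $l\geq1$ and let $\tau$ be the standard triangulation of $\R^{k}$ with
vertex set $\frac{1}{4l}\Z^{k}$. It is invariant under $\Z^{k}$ and induces a
triangulation of $T^{k}$. For the proof of Theorem \ref{main} we take $l=1$.

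A \emph{periodic diagram} is a covariant functor $X$ from the poset of simplices
of $\tau$ to spaces, with compatible identifications $X(s)=X(s+v)$ for
$v\in\Z^{k}$. We write
\[
X_{\tau}=\Bigl(\hocolim_{s\in\tau}X(s)\Bigr)/\Z^{k}.
\]
A map of periodic diagrams that is a homology equivalence on every $X(s)$
induces a homology equivalence on $X_{\tau}$. For the diagram $X(s)=|s|$, the
map $X_{\tau}\rightarrow T^{k}$ induced by the inclusions $|s|\subset\R^{k}$ is
a homotopy equivalence.

A \emph{pattern} on $s\in\tau$ is a simplicial map $a\colon s\rightarrow C$. The
set $\Pi(s)$ of patterns is finite. We define
\[
D(s)=\prod_{a\in\Pi(s)}\Gamma(a(s)),\qquad
E(s)=\prod_{a\in\Pi(s)}P\Gamma(a(s)).
\]
For $s^{\prime}\subset s$ we define a homomorphism
\[
D(s^{\prime})\rightarrow D(s),\qquad
g\mapsto\bigl(\gamma_{a(s^{\prime})a(s)}(g_{a|s^{\prime}})\bigr)_{a\in\Pi(s)},
\]
and the same formula with $P\gamma$ in place of $\gamma$ defines
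$E(s^{\prime})\rightarrow E(s)$. In this way $BD$ and $E$ are periodic diagrams.
By the K\"{u}nneth theorem the natural map $BD(s)\rightarrow E(s)$ is a homology
equivalence. Hence we have an isomorphism
\begin{equation}
\Ofr_{k}((BD)_{\tau})\simeq\Ofr_{k}(E_{\tau}).\label{iso}
\end{equation}
By (ii), the maps
\[
\theta_{s}\colon|s|\rightarrow E(s),\qquad
\theta_{s}(y)=\bigl(\lambda_{a(s)}(a(y))\bigr)_{a\in\Pi(s)},
\]
form a map of periodic diagrams. They determine a homotopy class of maps
$\theta\colon T^{k}\rightarrow E_{\tau}$.

We choose a closed stably framed manifold $M_{k}$ and a map
$\beta\colon M_{k}\rightarrow(BD)_{\tau}$ whose class corresponds to
$[T^{k},\theta]$ under (\ref{iso}). As $(BD)_{\tau}$ is connected, we can take
$M_{k}$ connected. No group $G$ has been used in this definition.

\subsection{Wreath products\label{wreath}}

\begin{proposition}
\label{PropWreath}Let $H$ be a c-group and $x\in\pi_{k}(PH)$. There is a
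homomorphism $\rho\colon\pi_{1}(M_{k})\rightarrow H\wr\Z^{k}$ such that
\begin{equation}
[M_{k},\rho]=[T^{k},\iota]+j_{\ast}h(x)\quad\text{in }\Ofr_{k}(B(H\wr\Z^{k})),
\label{formula}
\end{equation}
where $\iota\colon\Z^{k}\rightarrow H\wr\Z^{k}$ is the inclusion.
\end{proposition}

\begin{proof}
By Lemma \ref{dominate} a) there is a compactly supported map
$F_{0}\colon\R^{k}\rightarrow|C(H)|$ such that $\lambda_{H}\circ F_{0}$
represents $x$. For large $N$ the map $y\mapsto F_{0}(y/N)$ takes the star of
each vertex of $\tau$ into the open star of a vertex of $C(H)$. Hence it has a
simplicial approximation $F\colon\tau\rightarrow C(H)$. Both $F$ and the linear
homotopy to $F$ have compact support, so $f=\lambda_{H}\circ F$ represents $x$.

We write $F(s)=(\pi F(s),\sigma_{s})$ as in (iii). For $s\in\tau$ and
$v\in\Z^{k}$ let $a(s,v)\in\Pi(s)$ be the pattern $y\mapsto\pi F(y+v)$. We
define a homomorphism
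\begin{equation}
e_{s}\colon D(s)\rightarrow H^{(\Z^{k})},\qquad
e_{s}(g)(v)=\sigma_{s+v}(g_{a(s,v)}).\label{evaluation}
\end{equation}
The function $e_{s}(g)$ has finite support because, for almost all $v$, the
simplex $F(s+v)$ is the base vertex, where $\Gamma$ is trivial. By (iii) the
$e_{s}$ are compatible with the maps $D(s^{\prime})\rightarrow D(s)$, and we
have $e_{s+w}=w\cdot e_{s}$.

Let $\mathbb{P}$ be the weak product of copies of $PH$ indexed by $\Z^{k}$.
Formula (\ref{evaluation}), with $P\sigma_{s+v}$ in place of $\sigma_{s+v}$,
defines maps $\varepsilon_{s}\colon E(s)\rightarrow\mathbb{P}$ with the same two
properties. For a $\Z^{k}$-space $X$ we write $X_{h}=(\R^{k}\times X)/\Z^{k}$.
By combining $e$ and $\varepsilon$ with the projection of the homotopy colimit
onto $|\tau|=\R^{k}$ we obtain a commutative diagram
\[
\begin{array}{ccc}
(BD)_{\tau} & \overset{e}{\longrightarrow} & (BH^{(\Z^{k})})_{h}\\
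\downarrow &  & \downarrow\\
E_{\tau} & \overset{\varepsilon}{\longrightarrow} & \mathbb{P}_{h}.
\end{array}
\]
The space $(BH^{(\Z^{k})})_{h}$ is a classifying space for $H\wr\Z^{k}$, and we
let $\rho$ be the homomorphism induced by $e\circ\beta$. By the K\"{u}nneth
theorem $BH^{(\Z^{k})}\rightarrow\mathbb{P}$ is a homology equivalence, and
hence so is the right vertical map. It is therefore enough to compute the class
of $\varepsilon\circ\theta$ in $\Ofr_{k}(\mathbb{P}_{h})$.

By (iii) we have $\varepsilon_{s}\theta_{s}(y)=(f(y+v))_{v\in\Z^{k}}$. After a
linear homotopy in the factor $\R^{k}$, the map $\varepsilon\circ\theta$ becomes
the section
\[
S_{f}\colon T^{k}\rightarrow\mathbb{P}_{h},\qquad
S_{f}(y)=\bigl[y,(f(y+v))_{v}\bigr].
\]
This section is defined for any compactly supported $f$. The maps
$f_{r}(y)=f(ry)$, $r\geq1$, are all supported in one ball, so the sections
$S_{f_{r}}$ are homotopic to each other. For large $r$ the support of $f_{r}$
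lies in the ball of radius $1/4$ about the origin. Then $S_{f_{r}}$ is the base
point section outside this ball, and inside it only the coordinate $v=0$ differs
from the base point. Thus $S_{f_{r}}$ is homotopic to the pinch map
$T^{k}\rightarrow T^{k}\vee S^{k}$ followed by the base point section on $T^{k}$
and by $j\circ x$ on $S^{k}$. This proves (\ref{formula}).
\end{proof}

\subsection{Displaceable groups}

\begin{proof}[Proof of Theorem \ref{main}]
We make $G$ into a c-group and apply Proposition \ref{PropWreath}. The group
$\pi_{1}(M_{k})$ is finitely presented, and the functor
$H\mapsto\Ofr_{k}(BH)$ commutes with directed colimits. Hence, for $K$ and $R$
large enough, $\rho$ lifts to $\tilde{\rho}\colon\pi_{1}(M_{k})\rightarrow
Q(K,R)$, the class $h(x)$ is the image of a class $z\in\Ofr_{k}(BK)$, and
\[
[M_{k},\tilde{\rho}]=[T^{k},\iota]+j_{\ast}z\quad\text{in }\Ofr_{k}(BQ(K,R)).
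\]
We apply the homomorphism $\psi$ of Lemma \ref{local}, and we obtain
\[
[M_{k},\psi\tilde{\rho}]=[T^{k},\psi\iota]+h(x).
\]
The homomorphism $\psi\iota$ factors through $\Z$, so the corresponding map
$T^{k}\rightarrow BG\rightarrow PG$ factors through a circle up to homotopy. As
$PG$ is simply connected this map is null-homotopic, and as the framing of
$T^{k}$ bounds we have $[T^{k},\psi\iota]=0$.
\end{proof}

\subsection{Universal null-bordisms}

\begin{proof}[Proof of Theorem \ref{filling}]
Let $\dim\Sigma=k-1$, and let $\Lambda$ be the universal c-group on
$\pi_{1}(\Sigma)$. The map $\Sigma\rightarrow B\Lambda$ factors up to homotopy
through $Y(\Lambda)$, and we extend it to
$g\colon\Sigma^{+}\rightarrow|C(\Lambda)|$. Let $I=[-\frac14,\frac14]^{k}$, and
use a homotopy equivalence to regard $g$ as a map on $\partial I$. Let $O$ be
the complement of the interior of $I$ in $\R^{k}$, and let
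$r\colon O\rightarrow\partial I$ be the radial retraction, which is Lipschitz.
We choose the integer $l$ of Section \ref{patterns} so large that $g\circ r$ has
a simplicial approximation $F^{\Lambda}\colon\tau|_{O}\rightarrow C(\Lambda)$,
and we write $F^{\Lambda}(s)=(\pi F^{\Lambda}(s),\sigma_{s}^{\Lambda})$.

We call a simplex of $I$ \emph{inner} if it is not contained in $\partial I$. We
modify the diagram $D$ by setting $D^{\prime}(s)=\Lambda\times D(s)$ on the
inner simplices and their translates, and $D^{\prime}(s)=D(s)$ on the others. A
simplex that contains an inner simplex is inner. If $s$ is inner and
$s^{\prime}\subset s$, the second component of
$D^{\prime}(s^{\prime})\rightarrow D^{\prime}(s)$ is the map of $D$. The first
component is the projection onto $\Lambda$ if $s^{\prime}$ is inner, and it is
\[
u\mapsto\sigma_{s^{\prime}}^{\Lambda}(u_{\pi F^{\Lambda}|s^{\prime}})
\]
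if $s^{\prime}\subset\partial I$. By (iii) this defines a functor. We define
$E^{\prime}$ in the same way, with $P\Lambda$ in place of $\Lambda$. As before,
$(BD^{\prime})_{\tau}\rightarrow E_{\tau}^{\prime}$ is a homology equivalence.

We claim that the sphere $\lambda_{\Lambda}\circ g$, placed in the factor
$P\Lambda$ over an inner simplex, bounds in $E_{\tau}^{\prime}$. The maps
$\theta_{s}$ define a map $\theta^{\prime}$ to $E_{\tau}^{\prime}$ from the
torus with the interior of $I$ removed. Its restriction to $\partial I$ takes
values in $\hocolim_{s\subset I}E^{\prime}(s)$. The first components above,
together with the projections onto $E(s)$, define a map
\begin{equation}
\hocolim_{s\subset I}E^{\prime}(s)\longrightarrow
P\Lambda\times\hocolim_{s\subset I}E(s).\label{split}
\end{equation}
It is induced by a map of diagrams which is the identity on the inner simplices.
For every $s^{\prime}\subset I$ the poset of inner simplices that contain
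$s^{\prime}$ is contractible, because it has the homotopy type of the
intersection of the open star of $s^{\prime}$ with the interior of $I$. Hence
the inner simplices are homotopy cofinal, and (\ref{split}) is a weak
equivalence. Under (\ref{split}) the first component of
$\theta^{\prime}|_{\partial I}$ is $\lambda_{\Lambda}\circ
F^{\Lambda}\simeq\lambda_{\Lambda}\circ g$. The second one is null-homotopic, as
the maps $\theta_{s}$ are defined on all of $I$. This proves the claim.

A homology sphere is an oriented boundary, so the degree one map
$\Sigma\rightarrow S^{k-1}$ is bordant to the identity of $S^{k-1}$. It follows
that $\Sigma\rightarrow B\Lambda\rightarrow(BD^{\prime})_{\tau}$ is zero in
oriented bordism. We choose a connected null-bordism
$W\rightarrow(BD^{\prime})_{\tau}$. It depends only on $\Sigma$.

Now let $G$ and $\rho$ be as in the statement. We make $G$ into a c-group and
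extend $\rho$ to a morphism $\Lambda\rightarrow G$, which induces
$\rho_{\ast}\colon C(\Lambda)\rightarrow C(G)$. By Lemma \ref{dominate} b) there
is a homotopy $n_{t}$, $t\in[0,1]$, from $\rho_{\ast}g$ to the base vertex. We
extend it by constants to all $t\in\R$, and we consider the map
\[
O\rightarrow|C(G)|,\qquad y\mapsto n_{\Vert y\Vert_{\infty}/N-1}(r(y)).
\]
It equals $\rho_{\ast}gr$ for $\Vert y\Vert_{\infty}\leq N$, and its oscillation
on the stars of the vertices with $\Vert y\Vert_{\infty}\geq N-1$ tends to zero
as $N\rightarrow\infty$. Hence for large $N$ it has a compactly supported
simplicial approximation $F$ that agrees with $\rho_{\ast}F^{\Lambda}$ on
$\partial I$.

We use $F$ to define $e_{s}\colon D^{\prime}(s)\rightarrow G^{(\Z^{k})}$ by
formula (\ref{evaluation}). The formula does not apply when $s+v$ is inner, and
in that case we let the coordinate $v$ be $\rho$ applied to the factor
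$\Lambda$. As $F=\rho_{\ast}F^{\Lambda}$ on $\partial I$, these homomorphisms
are compatible with the maps of $D^{\prime}$. They induce a map
$(BD^{\prime})_{\tau}\rightarrow B(G\wr\Z^{k})$, and hence a homomorphism
$\pi_{1}(W)\rightarrow G\wr\Z^{k}$ which, after a conjugation, restricts to
$j\circ\rho$ on $\pi_{1}(\Sigma)$. Both fundamental groups are finitely
presented. So for large $K$ and $R$ this homomorphism lifts to $Q(K,R)$ in such
a way that its restriction to $\pi_{1}(\Sigma)$ is $\rho$ followed by
$K\rightarrow Q(K,R)$. Its composition with the homomorphism $\psi$ of Lemma
\ref{local} extends $\rho$.
\end{proof}

\section{Products of spherical classes\label{products}}

By a \emph{product} on a perfect group $G$ we mean a homomorphism
$\mu\colon G\times G\rightarrow G$ whose restrictions to the two factors induce
the identity of $H_{\ast}(G;\Z)$, and which induces an associative
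multiplication on $H_{\ast}(G;\Q)$.

The induced map $PG\times PG\simeq P(G\times G)\rightarrow PG$ restricts to a
homotopy equivalence on each factor. Hence $PG$ is an $H$-space, and it is
rationally a product of Eilenberg-MacLane spaces. Therefore the Hurewicz map
identifies $V=\pi_{\ast}(PG)\otimes\Q$ with the primitive elements of
$H_{\ast}(G;\Q)$. By the theorem of Milnor and Moore \cite{MM}, $H_{\ast}(G;\Q)$
is the enveloping algebra of $V$. In particular, symmetrization is an
isomorphism of coalgebras $\mathrm{Sym}(V)\simeq H_{\ast}(G;\Q)$.

\begin{lemma}
\label{monomial}Let $G$ be a perfect displaceable group with a product, and let
$z_{i}\in H_{k_{i}}(G;\Z)$, $k_{i}\geq2$, be Hurewicz images. Then
$M_{k_{1}}\times\cdots\times M_{k_{r}}$ carries every integer multiple of
$z_{1}\cdots z_{r}$.
\end{lemma}

\begin{proof}
A multiple of $z_{1}$ is again a Hurewicz image. We apply Theorem \ref{main} to
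each factor and compose the product of the homomorphisms with the iterated
product $G^{r}\rightarrow G$.
\end{proof}

A connected sum maps onto the wedge of its summands, with degree one on each of
them, and every manifold carries the zero class. Hence a connected sum carries
any sum of classes carried by distinct summands.

\medskip

\begin{proof}[Proof of Theorem \ref{nonspherical}]
a) Let $L\subset H_{k}(G;\Z)$ be the subgroup of the classes that are carried by
closed oriented manifolds. We choose finitely many products of Hurewicz images
that span $H_{k}(G;\Q)$. They generate a subgroup of finite index in $L$. We
take the connected sum of the corresponding manifolds of Lemma \ref{monomial}
and of one connected manifold carrying a representative of each coset.

b) If $M$ carries a nonzero multiple of $z$, the image of $H_{\ast}(M;\Q)$ is a
subcoalgebra that contains $z$. Hence the rank of $z$ is at most
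$\dim H_{\ast}(M;\Q)$.

Conversely, let $z$ lie in a graded subcoalgebra $A$ of dimension at most $d$,
and let $p\colon\mathrm{Sym}(V)\rightarrow V$ be the projection. If
$\Delta^{(r)}$ is the iterated coproduct with $r$ factors, the component of $z$
in $\mathrm{Sym}^{r}(V)$ is the image of
$\frac{1}{r!}p^{\otimes r}\Delta^{(r)}z$. Hence $z\in\mathrm{Sym}(p(A))$. We
choose a homogeneous basis of $p(A)$ that consists of Hurewicz images. Then a
positive multiple of $z$ is an integer combination of words in this basis. For
each sequence of degrees $(k_{1},\ldots,k_{r})$ with $k_{i}\geq2$ and
$\sum k_{i}=k$ there are at most $d^{k}$ words. By Lemma \ref{monomial}, the
multiple of $z$ is carried by the connected sum of $d^{k}$ copies of each of the
manifolds $M_{k_{1}}\times\cdots\times M_{k_{r}}$. This manifold depends only on
$d$ and $k$.
\end{proof}

\begin{remark}
\emph{The group $E(\R)$ is displaceable, by means of even permutation matrices,
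and the Whitney sum is a product on it. The space $K_{2}(\R)\otimes\Q$ has
infinite dimension \cite[\S 11]{MilnorK}. If $z_{1},\ldots,z_{m}$ are linearly
independent in it, the class $z_{1}^{2}+\cdots+z_{m}^{2}$ has rank at least $m$.
Hence no closed $4$-manifold carries multiples of all the classes in
$H_{4}(E(\R);\Q)$.}
\end{remark}

\section{Application to surface bundles}

Let $\Gamma_{g,1}$ be the mapping class group of the surface of genus $g$ with
one boundary component, and let $\Gamma_{\infty}$ be the colimit of these
groups. It is the group of compactly supported mapping classes of the one-ended
surface $S$ of infinite genus. It is perfect, because $\Gamma_{g,1}$ is perfect
for $g\geq3$.

By the classification of surfaces, two orientation preserving embeddings in $S$
of a finite union of compact surfaces, each with one boundary component, differ
by a compactly supported diffeomorphism. Hence for any such compact surface
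$S_{0}\subset S$ and any $m$ there is a compactly supported diffeomorphism $t$
for which $S_{0},tS_{0},\ldots,t^{m}S_{0}$ are disjoint, and $\Gamma_{\infty}$
is displaceable. An embedding $S\sqcup S\rightarrow S$ defines a homomorphism
$\mu$. For the same reason $\mu$ is unital and associative up to conjugation on
each finitely generated subgroup, and so it is a product. By Harer's stability
theorem \cite{Harer}, $H_{k}(\Gamma_{\infty};\Z)$ is finitely generated.

\medskip

\begin{proof}[Proof of Theorem \ref{surface}]
A bundle of closed oriented surfaces over $X$ determines a map
$X\rightarrow\Omega^{\infty}MTSO(2)$, which we translate to the component
$\Omega_{0}^{\infty}MTSO(2)$. The classes $\kappa_{i}$, $i\geq1$, are pulled back
from this component. The theorem of Madsen and Weiss \cite{MW} states that
$B\Gamma_{\infty}\rightarrow\Omega_{0}^{\infty}MTSO(2)$ is a homology
equivalence, so this map induces an isomorphism on oriented bordism. Hence there
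are a closed oriented $k$-manifold $X^{\prime}$ and a map
$X^{\prime}\rightarrow B\Gamma_{\infty}$ with the same characteristic numbers as
the given bundle.

Let $N_{k}$ be the manifold given by Theorem \ref{nonspherical} a) for
$\Gamma_{\infty}$. The class of $X^{\prime}$ is carried by a homomorphism
$\pi_{1}(N_{k})\rightarrow\Gamma_{\infty}$, which factors through $\Gamma_{g,1}$
for every large $g$. We take the associated surface bundle and cap off its
boundary with a trivial disc bundle.
\end{proof}

\section{Diffeomorphisms and foliations\label{foliations}}

Let $G=\mathrm{Diff}_{c}(\R^{n})_{0}$, $n\geq1$. This group is perfect by
Thurston's theorem \cite{Thurston}. It is displaceable, as we can take for $t$
an element that is a long translation on a large ball. An orientation preserving
embedding $\R^{n}\sqcup\R^{n}\rightarrow\R^{n}$ defines a homomorphism $\mu$. By
isotopy extension $\mu$ is unital and associative up to conjugation on each
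finitely generated subgroup, and so it is a product.

A class $u\in H^{k}(G;\R)$ is \emph{primitive} if
$\mu^{\ast}u=u\times1+1\times u$. The integrals along the fibre of the secondary
classes of codimension $n$ foliations, such as the Godbillon-Vey class, are
primitive. Indeed, they can be computed with connections that are trivial
outside the supports, and then disjoint supports give independent contributions.

\begin{theorem}
Let $k\geq2$, let $X$ be a closed connected oriented $k$-manifold, and let
$\rho\colon\pi_{1}(X)\rightarrow G$ be a homomorphism. There is an integer
$N\geq1$ such that, for every $m\in\Z$, some homomorphism
$\rho_{m}\colon\pi_{1}(M_{k})\rightarrow G$ satisfies
\[
\langle\rho_{m}^{\ast}u,[M_{k}]\rangle=mN\,\langle\rho^{\ast}u,[X]\rangle
\]
for all primitive classes $u\in H^{k}(G;\R)$. If $X$ is an integral homology
sphere we can take $N=1$.
\end{theorem}

\begin{proof}
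By Section \ref{products}, a positive multiple $N\rho_{\ast}[X]$ is, in rational
homology, the sum of the Hurewicz image of some $x\in\pi_{k}(PG)$ and of
products of classes of positive degree. If $X$ is a homology sphere this holds
with $N=1$ and $x=[\rho]$. Primitive classes vanish on such products, and we
apply Theorem \ref{main} to $mx$.
\end{proof}

Hence every nonzero primitive class of degree $k$ is unbounded on the flat
bundles over the single manifold $M_{k}$, whatever the dimension of the fibre.
By means of a chart these bundles can be regarded as flat bundles with any
$n$-manifold as fibre.

\begin{remark}
\emph{Our method moves existing cycles onto a fixed base. It does not decide
which secondary classes of foliations are nonzero.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} J.~Anderson, I.~Putnam, \emph{Topological invariants for
substitution tilings and their associated $C^{\ast}$-algebras}, Ergodic Theory
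Dynam. Systems 18 (1998), 509--537.

\bibitem{BK} A.~K.~Bousfield, D.~M.~Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BD} J.~Bryan, R.~Donagi, \emph{Surface bundles over surfaces of small
genus}, Geom. Topol. 6 (2002), 59--67.

\bibitem{BIP} D.~Burago, S.~Ivanov, L.~Polterovich, \emph{Conjugation-invariant
norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{CFLM} C.~Campagnolo, F.~Fournier-Facio, Y.~Lodha, M.~Moraschini,
\emph{An algebraic criterion for the vanishing of bounded cohomology},
arXiv:2311.16259.

\bibitem{Carlsson} G.~Carlsson, \emph{On the algebraic $K$-theory of infinite
product categories}, $K$-Theory 9 (1995), 305--322.

\bibitem{Gaifullin} A.~Gaifullin, \emph{Universal realisators for homology
classes}, Geom. Topol. 17 (2013), 1745--1772.

\bibitem{Harer} J.~Harer, \emph{Stability of the homology of the mapping class
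groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.

\bibitem{KW} D.~Kasprowski, C.~Winges, \emph{Shortening binary complexes and
commutativity of $K$-theory with infinite products}, Trans. Amer. Math. Soc.
Ser. B 7 (2020), 1--23.

\bibitem{Kirby} R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in
Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{Kotschick} D.~Kotschick, \emph{Stable length in stable groups}, Adv.
Stud. Pure Math. 52 (2008), 401--413.

\bibitem{MW} I.~Madsen, M.~Weiss, \emph{The stable moduli space of Riemann
surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.

\bibitem{Milnor} J.~Milnor, \emph{On the existence of a connection with
curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.

\bibitem{MilnorK} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann.
of Math. Studies 72, Princeton Univ. Press, 1971.

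\bibitem{MM} J.~Milnor, J.~Moore, \emph{On the structure of Hopf algebras}, Ann.
of Math. 81 (1965), 211--264.

\bibitem{Monod} N.~Monod, \emph{Lamplighters and the bounded cohomology of
Thompson's group}, Geom. Funct. Anal. 32 (2022), 662--675.

\bibitem{Thurston} W.~Thurston, \emph{Foliations and groups of diffeomorphisms},
Bull. Amer. Math. Soc. 80 (1974), 304--307.

\bibitem{Wood} J.~Wood, \emph{Bundles with totally disconnected structure
group}, Comment. Math. Helv. 46 (1971), 257--273.

\end{thebibliography}
\end{document}
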